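\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}

\title[Optimal hashing for shifts]{Optimal locality-preserving hashing for shifts
from coalescing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two observers at neighbouring sites of $\Z^k$ each read $d$ bits of a random
array and try to select the same site without communicating. We show that the
least probability of failure has order $d^{-2/k}$ for $k=2,3$, and has this order
up to logarithms for $k=4$. The planar case confirms the rate conjectured by
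Boyle, Dinur, Gilboa, Ishai, Keller and Klein.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper studies how well two observers can agree on a point of a random
environment. Every site of $\Z^k$ carries an independent fair bit. The observers
stand at neighbouring sites, do not know their coordinates and cannot communicate.
Following the same rule, each one inspects at most $d$ bits, chosen adaptively,
and then points to a site. We write $\delta_k(d)$ for the least possible
probability that they point to different sites.

The question comes from cryptography. Its one-dimensional version arose in the
homomorphic secret sharing scheme of Boyle, Gilboa, Ishai \cite{bgi}. Dinur,
Keller, Klein \cite{dkk} reached the optimal order $d^{-2}$ on the line, in a model
where a query returns a long random word. They used a sequence of Pollard's
kangaroo walks \cite{p} with increasing jump sizes.

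Boyle, Dinur, Gilboa, Ishai, Keller, Klein \cite{lphs} called such rules
\emph{locality-preserving hash functions for shifts}. They introduced the
multidimensional problem and applied it to packed homomorphic secret sharing and
to location-sensitive encryption. They proved that $\delta_k(d)\ge c\,d^{-2/k}$.
The basic min-hash rule, recalled below, gives only $d^{-1/k}$. In the plane they
reached $d^{-7/8}$ up to logarithms, by combining min-hash with walks driven by the
environment. They conjectured that $d^{-1}$ can be reached up to logarithms, and
proposed an algorithm for it that is supported by experiments. The optimal error
in dimensions $k\ge2$ is the main question left open in \cite{lphs}. We know of no
later improvement.

We prove here that the lower bound is sharp up to a constant in dimensions two and
three, and up to logarithms in dimension four. For $k\ge5$ we improve the exponent
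$1/k$ to $1/(k-2)$, but we do not match the lower bound.

Our starting point is the method that Coletti, Valle \cite{cv} use for drainage
networks with crossing paths, which builds on Coletti, Fontes, Dias \cite{cfd}.
If each of two walks is a martingale in a common filtration, then so is their
difference, however dependent the walks are. Each time this difference changes
sign, the walks have a chance to coalesce. The number of attempts is dominated by
a geometric variable, so the coalescing time has a tail of order $t^{-1/2}$. We
use this method to analyse a planar drainage network whose jump range grows with
$d$. This network merges two observers at a prescribed distance with high
probability. We then use the martingale property again, across scales. The site
found by the network serves only to position a grid, to which each observer rounds
its location. Rounding preserves the mean distance between the observers, and so
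no constant factor is lost from one scale to the next. In dimensions three and
four the network is replaced by the spanning forest of Wilson \cite{w}, which we
analyse by an argument of Lyons, Peres, Schramm \cite{lps}. Randomly shifted grids
\cite{hm} and stopping at distinguished points \cite{ow} are classical devices.

\medskip

We close this section by recalling min-hash \cite{b}. Give each element of a
countable set an independent \emph{priority} made of $w$ fair bits. From a finite
set $S$ select the element of least priority, breaking ties in any way. If $S$ is
nonempty, then for any finite set $S'$
\begin{equation}\label{eq:minhash}
\PP(S\text{ and }S'\text{ do not select the same element})
\le \frac{|S\triangle S'|}{|S\cup S'|}+|S\cup S'|^2\,2^{-w}.
\end{equation}
Indeed, when there are no ties the least element of $S\cup S'$ is uniformly
distributed, and both sets select it if it lies in $S\cap S'$.

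\medskip

Section \ref{sec:model} defines the problem, states the main result and proves two
basic facts. Section \ref{sec:constr} reduces the upper bounds to a condition at a
single scale. The reduction is proved in Subsection \ref{subsec:scales}. The
condition is verified for the plane in Subsection \ref{subsec:coal}, through an
estimate on coalescing times, and for dimensions three and four in Subsection
\ref{subsec:forest}.

\section{The hashing problem}
\label{sec:model}

We use the following notation:
\begin{itemize}
\item $e_1,\dots,e_k$ is the standard basis of $\Z^k$, $|z|$ is the supremum norm
and $|z|_1$ is the $\ell^1$ norm.
\item $(\omega(z))_{z\in\Z^k}$ is a family of independent fair bits.
\item $c$ and $C$ are positive constants that may change from line to line. They
depend only on $k$ and on constants in the hypotheses.
\end{itemize}

A \emph{rule} is an adaptive algorithm that sees $\omega$ relative to its starting
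point. Started at $z$, it asks for bits $\omega(z+u)$, where each $u$ is determined
by the earlier answers. It then returns a site $\Phi(z)$, and $\Phi(z)-z$ is
determined by the answers. The \emph{cost} of the rule is the largest number of
bits that it can read. Its \emph{error} is
$$
\max_{1\le i\le k}\PP\big(\Phi(0)\ne\Phi(e_i)\big).
$$
Let $\delta_k(d)$ be the infimum of the errors of rules of cost at most $d$.

A rule of finite cost is a finite decision tree. It can therefore be run on the
torus $\Z_n^k$, with the same error once $n$ is large. The map
$\omega\mapsto\Phi(0)$ is then a locality-preserving hash function for shifts in
the sense of \cite{lphs}. Our main result is the following:

\begin{theorem}\label{thm:main}
For $k\ge2$ and $d\ge2$ we have $\delta_k(d)\ge c\,d^{-2/k}$, and
$$
\delta_2(d)\le \frac{C}{d},\qquad
\delta_3(d)\le \frac{C}{d^{2/3}},\qquad
\delta_k(d)\le \frac{C(\log d)^C}{d^{1/(k-2)}}\quad(k\ge4).
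$$
In the plane, the upper bound is attained on $\Z_n^2$ for every $n\ge Cd\log d$.
\end{theorem}

\begin{remark}
1. The upper bounds are the new part. The lower bound is from \cite{lphs} and holds
for any alphabet. Hence, for $k=2,3$, reading a long word at each query improves
the error by at most a constant factor. 2. We reach the planar rate with a new
rule, and do not analyse the particular algorithm proposed in \cite{lphs}. 3. The
power of the logarithm for $k=4$ and the exponent for $k\ge5$ remain open.
\end{remark}

It is convenient to give the rules more resources. In an \emph{extended rule}, each
site carries a \emph{tape}, which is an infinite sequence of independent fair bits.
A query still returns one bit. The rule may also use a \emph{seed}: a random
variable with finitely many values, independent of the tapes and common to all
starting points. We split the tapes into disjoint \emph{tracks}, so that different
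subroutines use independent bits. The \emph{mean cost} of an extended rule is the
expected number of bits that it reads. Our first fact is that the extra resources
are harmless.

\begin{proposition}\label{prop:sim}
If an extended rule has cost at most $d$ and error at most $\delta$, then
$\delta_k(d)\le k\delta$. Suppose that it reads only sites within distance $R$ of
its start, and only the first $h^k$ bits of each tape. Then error at most
$k\delta$ is attained with cost $d$ on $\Z_n^k$, for every $n\ge(2R+2)h$.
\end{proposition}

\begin{proof}
Fix the value of the seed that minimizes $\sum_i\PP(\Phi(0)\ne\Phi(e_i))$. The error
is now at most $k\delta$. The rule is a finite decision tree, so suitable $R$ and
$h$ always exist. Index the first $h^k$ bits of a tape by
$a\in\{0,\dots,h-1\}^k$, and use $\omega(z+(2R+2)a)$ in place of bit $a$ of site
$z$. The runs from $0$ and $e_i$ involve only sites $z\in[-R,R+1]^k$. For these,
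the points $z+(2R+2)a$ are distinct, also modulo $n$. So the joint law of the two
runs is unchanged.
\end{proof}

For completeness we also prove the lower bound, which is a birthday estimate.

\begin{proposition}[\cite{lphs}]\label{prop:lower}
$\delta_k(d)\ge(2k)^{-1}(2d^2+2)^{-1/k}$.
\end{proposition}

\begin{proof}
Take a rule of cost at most $d$ and error $\delta$. Run it from $0$ in $\omega$, and
from $v$ in an independent copy $\omega'$. Call the outputs $\Phi(0)$, $\Phi'(v)$
and the sets of queried sites $Q(0)$, $Q'(v)$. The field equal to $\omega$ on $Q(0)$
and to $\omega'$ elsewhere is again i.i.d. In this field both runs are unchanged if
$Q(0)\cap Q'(v)=\emptyset$. Since $(\Phi'(v),Q'(v))$ has the law of
$(v+\Phi'(0),v+Q'(0))$,
$$
\sum_v\PP(\Phi(0)=\Phi(v))
\le\sum_v\Big[\PP(\Phi(0)=\Phi'(v))+\PP\big(Q(0)\cap Q'(v)\ne\emptyset\big)\Big]
\le1+d^2 .
$$
On the other hand, $\PP(\Phi(0)\ne\Phi(v))\le\delta|v|_1$ by translation invariance
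and a union bound. So at least $(2k\delta)^{-k}$ terms on the left are $1/2$ or
more.
\end{proof}

\section{Construction of the rules}
\label{sec:constr}

The upper bounds follow from a condition that involves one scale at a time. Let
$T(D)=D^{\gamma}(\log 2D)^{\beta}$, with $\gamma\ge1$ and $\beta\ge0$.

\begin{itemize}
\item[(M)] There are constants $C$ and $a$ with the following property. For every
integer $D\ge1$ and every $\eps\in(0,1/2)$, some extended rule $A$ has mean cost at
most $C\eps^{-a}T(D)$ and satisfies
$$
\PP\big(A(0)\ne A(v)\big)\le\eps\qquad\text{whenever }|v|\le D .
$$
\end{itemize}

Condition (M) allows any polynomial dependence on $\eps$. It does not ask the
failure probability to be smaller when $v$ is small. Nevertheless it implies a
failure probability of the optimal order for neighbouring observers.

\begin{proposition}\label{prop:scales}
If \emph{(M)} holds, then for every $L=2^I$, $I\ge1$, there is an extended rule of
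cost at most $C\,T(L)$ and error at most $3/L$.
\end{proposition}

\begin{proposition}\label{prop:plane}
For $k=2$, condition \emph{(M)} holds with $T(D)=D$ and $a=3$.
\end{proposition}

\begin{proposition}\label{prop:forest}
For $k=3$, condition \emph{(M)} holds with $T(D)=D^{3/2}$. For $k=4$, it holds with
$T(D)=D^2(\log2D)^\beta$ for some $\beta$.
\end{proposition}

These three propositions and Proposition \ref{prop:sim} give the upper bounds of
Theorem \ref{thm:main} for $k\le4$. We take the largest $L$ for which the cost is at
most $d$; bounded values of $d$ are absorbed in the constants. The claim about $n$
in the plane is checked in Subsection \ref{subsec:coal}.

Now let $k\ge5$, and write $z=(z',z'')\in\Z^4\times\Z^{k-4}$. For each
$u\in\{0,\dots,L-1\}^{k-4}$, run the four-dimensional rule of error $3/L$ in the
slice $\Z^4\times\{z''+u\}$, starting at $(z',z''+u)$. The outputs form a set $S(z)$
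of $L^{k-4}$ sites. Select one of them by min-hash, reading priorities of $2kI$ bits
from a new track. For $i\le4$ we have $\EE|S(0)\triangle S(e_i)|\le6L^{k-5}$, and for
$i>4$ we have $|S(0)\triangle S(e_i)|=2L^{k-5}$. By \eqref{eq:minhash} the error is
at most $C/L$. The cost is at most $CL^{k-2}(\log 2L)^C$, which gives the remaining
bound.

\subsection{From one scale to all scales}
\label{subsec:scales}

Here we prove Proposition \ref{prop:scales}. We first turn mean cost into cost.
Apply (M) with $\eps/2$. Abort the rule, returning the starting point, if it is about
to exceed $4/\eps$ times the bound on its mean cost. Each observer aborts with
probability at most $\eps/4$. So the conclusion of (M) holds with cost at most
$C\eps^{-a-1}T(D)$.

For $1\le i\le I$, let $A_i$ be such a rule for
$$
D=2^i\qquad\text{and}\qquad \eps=\eps_i:=\frac1{4k(I-i+1)^2}.
$$
These rules use separate tracks and independent seeds. Add to the seed independent
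vectors $\xi_i$, uniform on $\{0,\dots,2^i-1\}^k$. In stage $i$, an observer at $x$
computes $A_i(x)$ and moves to the unique point of the grid
$$
A_i(x)+\xi_i+2^i\Z^k
$$
that lies in $x+\{0,\dots,2^i-1\}^k$. The output is its position after stage $I$.
Since $T(2^i)\le2^{i-I}T(L)$, the cost is at most
$$
C\sum_{i=1}^I(I-i+1)^{2a+2}\,2^{i-I}\,T(L)\le C\,T(L).
$$

Let $X_i$ and $Y_i$ be the positions after stage $i$ of observers started at
neighbouring sites, and put $Z_i=X_i-Y_i$. Stage $j$ changes each coordinate of the
difference by less than $2^j$, so $|Z_{i-1}|\le2^i$. The rule $A_i$ is independent
of the earlier stages. Therefore
\begin{equation}\label{eq:anchors}
\PP\big(A_i(X_{i-1})\ne A_i(Y_{i-1})\big)\le\eps_i\,\PP(Z_{i-1}\ne0).
\end{equation}

Let $Y_i^*$ be the point to which the second observer would move if it used the grid
of the first one. Given the earlier stages, this grid is a uniformly random
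translate of $2^i\Z^k$. The two displacements $X_i-X_{i-1}$ and $Y_i^*-Y_{i-1}$ thus
have the same conditional mean, and
$$
\EE\big[X_i-Y_i^*\mid\text{stages }1,\dots,i-1\big]=Z_{i-1}.
$$
Rounding to a common grid is monotone in each coordinate. So no coordinate of the
difference changes sign, and those that vanish stay at zero. Each coordinate of
$X_i-Y_i^*$ is also a multiple of $2^i$. It follows that
\begin{equation}\label{eq:round}
\EE|X_i-Y_i^*|_1=\EE|Z_{i-1}|_1,\qquad
\PP(X_i\ne Y_i^*)\le2^{-i}\,\EE|Z_{i-1}|_1 .
\end{equation}

We have $Y_i=Y_i^*$ outside the event in \eqref{eq:anchors}, and
$|Y_i-Y_i^*|_1\le k2^i$ always. Write $f_i=\EE|Z_i|_1$ and $g_i=2^i\PP(Z_i\ne0)$. Then
\eqref{eq:anchors} and \eqref{eq:round} give
$$
f_i\le f_{i-1}+2k\eps_i\,g_{i-1},\qquad g_i\le f_{i-1}+2\eps_i\,g_{i-1}.
$$
Hence $\max(f_i,g_i)\le(1+2k\eps_i)\max(f_{i-1},g_{i-1})$. Since $f_0=g_0=1$ and
$\sum_i2k\eps_i\le\pi^2/12<1$, we obtain $g_I\le3$. This means that
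$\PP(X_I\ne Y_I)\le3/L$. \qed

\subsection{Estimates on the coalescing times in the plane}
\label{subsec:coal}

Our walks must make long jumps while reading a bounded number of bits at each step.
For integers $b,r\ge1$, a \emph{$(b,r)$-step} is the random integer
$$
\sum_{j=0}^{r-1}b^j(\chi_j-\chi_j'),
$$
where the $\chi_j$ and $\chi'_j$ are $2r$ independent fair bits. Let $S^{b,r}_t$ be the
sum of $t$ independent $(b,r)$-steps.

Fix $b\ge3$. Each site $(x,y)\in\Z^2$ uses six bits of its tape to define a
$(b,3)$-step $\eta(x,y)$, and drains to the site $(x+\eta(x,y),y+1)$. The resulting
paths move up one row at a time. They can cross, and they coalesce when they meet.

Consider two paths started in the same row at horizontal offset $y$. Until they
meet they use different bits. So their offset evolves as a random walk $Y$, where
$Y_t$ has the law of $y+S^{b,3}_{2t}$, and they coalesce at the time
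$$
\tau=\min\{t\ge0:Y_t=0\}.
$$
We let the random walk $Y$ continue after $\tau$, and write $\PP_y$ for its law. Its
steps are symmetric, are bounded by $2(1+b+b^2)\le3b^2$, and have variance in
$[b^4,3b^4]$.

\begin{proposition}\label{prop:coal}
There is an absolute constant $C$ such that, for all $b\ge3$, $y\in\Z$ and $t\ge1$,
$$
\PP_y(\tau>t)\le\frac{C}{\sqrt t}\Big(\frac{|y|}{b^2}+b^2\Big).
$$
\end{proposition}

For a fixed step law, a bound of order $t^{-1/2}$ is in \cite[Lemma 2.2]{nrs}. What we
need is the dependence on $b$. We first show how it is used.

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Take $b=\max(3,\lceil D^{1/4}\rceil)$, so that $D\le b^4\le81D$. Let $\lambda=2^{-s}$,
with $s$ chosen below. Call a site \emph{marked} if the first $s$ bits of a new track
of its tape are all $1$. Reading these bits until the first $0$ takes at most two
queries on average. Let $A(z)$ be the first marked site on the path from $z$. The
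mean cost of $A$ is at most $8/\lambda$.

Let $v=(v_1,v_2)$ with $|v|\le D$. Exchanging the observers if necessary, assume that
$v_2\ge0$. When the path from $0$ reaches row $v_2$, its horizontal offset $y$ from $v$
satisfies
$$
\EE|y|\le D+b^2\sqrt D\le2b^4 .
$$
This offset is independent of the bits in rows $v_2$ and above. By Proposition
\ref{prop:coal}, the paths fail to coalesce in the next $t$ rows with probability at
most $C\sqrt{D/t}$. This is at most $\eps/2$ for $t=\lceil CD\eps^{-2}\rceil$.

If they do coalesce in these rows, then together they visit at most $D+2t$ sites
before the meeting point. If none of these sites is marked, then $A(0)=A(v)$. Choose
the least $s$ for which $\lambda(D+2t)\le\eps/2$. Then
$\PP(A(0)\ne A(v))\le\eps$ and $8/\lambda\le CD\eps^{-3}$.
\end{proof}

We can now check the claim about $n$ in Theorem \ref{thm:main}. After the truncation
of Subsection \ref{subsec:scales}, the rule $A$ makes at most $K=CD\eps^{-4}$ steps.
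Abort it also if its horizontal displacement exceeds $K$. By Kolmogorov's maximal
inequality this has probability at most $b^4/K\le C\eps^4$, which is absorbed by
starting from $c\eps$ in place of $\eps$. The rule then stays within distance
$CD\eps^{-4}$ of its start, and uses $6+s\le C\log(2D/\eps)$ bits of each tape. So the
rule of Proposition \ref{prop:scales} stays within distance
$$
C\sum_{i\le I}2^i(I-i+1)^8\le CL
$$
and uses at most $CI^2$ bits of each tape. Proposition \ref{prop:sim} applies with
$R=CL$ and $h=C\log L$.

\medskip

The rest of this subsection proves Proposition \ref{prop:coal}, following the plan of
\cite{cv}. The walk $Y$ cannot change sign without entering $[-b^3,b^3]$. Each entry
starts an attempt to hit $0$, which succeeds with probability of order $1/b$. Between
attempts we use only the martingale property, with optional stopping in place of
the Skorohod embedding of \cite{cv}. Put
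$$
\rho=\min\{t\ge0:|Y_t|\le b^3\}.
$$
The two lemmas below are proved at the end of the subsection.

\begin{lemma}\label{lem:return}
For all $y\in\Z$ and $t\ge1$, we have $\EE_y[\rho\wedge t]\le5|y|\sqrt t/b^2$.
\end{lemma}

\begin{lemma}\label{lem:attempt}
If $|y|\le b^3$, then $\PP_y(\tau\le2b^2)\ge c/b$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:coal}]
Let $(\mathcal F_t)$ be the filtration of $Y$. Define $\rho_1=\rho$ and
$$
\rho_{i+1}=\min\{t\ge\rho_i+2b^2:|Y_t|\le b^3\}.
$$
These times are finite, because $Y$ is recurrent. Say that attempt $i$ succeeds if $Y$
visits $0$ during $[\rho_i,\rho_i+2b^2]$, and let $N$ be the first successful attempt.
By Lemma \ref{lem:attempt} and the strong Markov property, $N$ is dominated by a
geometric variable, and $\EE N\le Cb$.

At the end of an attempt,
$$
\EE\big[|Y_{\rho_i+2b^2}|\mid\mathcal F_{\rho_i}\big]\le b^3+\sqrt{6b^6}\le4b^3 .
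$$
Hence, by Lemma \ref{lem:return},
$$
\EE\big[(\rho_{i+1}-\rho_i)\wedge t\mid\mathcal F_{\rho_i}\big]
\le(2b^2\wedge t)+20\,b\sqrt t\le22\,b\sqrt t .
$$
Now $\tau\le\rho_1+\sum_{i\le N}(\rho_{i+1}-\rho_i)$, and
$\{N\ge i\}\in\mathcal F_{\rho_i}$. Therefore
$$
t\,\PP_y(\tau>t)\le\EE_y[\tau\wedge t]
\le\frac{5|y|\sqrt t}{b^2}+22\,b\sqrt t\;\EE N
\le C\sqrt t\Big(\frac{|y|}{b^2}+b^2\Big). \qedhere
$$
\end{proof}

\subsubsection{Proofs of the lemmas of Subsection \ref{subsec:coal}}

We begin with bounds on point probabilities. The first one is used again in
Subsection \ref{subsec:forest}.

\begin{lemma}\label{lem:digits}
\emph{(i)} For all $b,r,t\ge1$ and $x\in\Z$,
$$
\PP(S^{b,r}_t=x)\le t^{-1/2}\big(b^{-1}+2t^{-1/2}\big)^{r-1}.
$$
\emph{(ii)} If $b^2\le t\le4b^2$ and $|x|\le b^3$, then
$\PP(S^{b,3}_t=x)\ge c\,b^{-3}$.
\end{lemma}

\begin{proof}
Write $S^{b,r}_t=\sum_{j<r}b^jW_j$, where the $W_j+t$ are independent binomial
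variables with parameters $2t$ and $1/2$. The law of $W_j$ is unimodal, with maximum
at most $t^{-1/2}$.

It gives mass at most $b^{-1}+2t^{-1/2}$ to any residue class modulo $b$. To see this,
discard the point of the class closest to the mode on each side. Every other point
has mass at most the average over the block of $b$ integers that starts at that point
and extends towards the mode. These blocks are disjoint.

The equation $S^{b,r}_t=x$ fixes $W_0$ modulo $b$. Given $W_0$, it fixes $W_1$ modulo
$b$, and so on. Given all the others, it fixes $W_{r-1}$. This proves (i).

For (ii), write $x=x_0+bx_1+b^2x_2$ with $|x_j|\le b\le\sqrt t$. By Stirling's formula,
$\PP(W_j=x_j)\ge c/b$ for each $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:return}]
By symmetry we may assume that $y>b^3$. Put $H=b^2\sqrt t$. If $y\ge H$, the bound
exceeds $t$ and there is nothing to prove. Otherwise let $\sigma$ be the exit time of
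$Y$ from $(b^3,H)$. The steps are bounded by $3b^2\le b^3$, so $0\le Y_\sigma\le4H$.
In particular $\sigma=\rho$ unless $Y_\sigma\ge H$. Optional stopping gives
$\EE Y_\sigma=y$, and then
$$
\PP_y(\sigma<\rho)\le\frac yH,\qquad
b^4\,\EE\sigma\le\EE Y_\sigma^2\le4Hy .
$$
Thus $\EE_y[\rho\wedge t]\le\EE\sigma+t\,\PP_y(\sigma<\rho)\le5y\sqrt t/b^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:attempt}]
Let $V$ be the number of visits of $Y$ to $0$ during $[0,2b^2]$. Summing Lemma
\ref{lem:digits}(ii) over the times in $[b^2,2b^2]$ gives $\EE_yV\ge c/b$. For
$t\le2b^2$ we have $b^{-1}\le2(2t)^{-1/2}$, so Lemma \ref{lem:digits}(i) gives
$\EE_0V\le1+C\sum_{t\ge1}t^{-3/2}\le C$. By the strong Markov property,
$\EE_yV\le\PP_y(\tau\le2b^2)\,\EE_0V$.
\end{proof}

\subsection{Verification of condition (M) in dimensions three and four}
\label{subsec:forest}

In higher dimensions the offset between two directed paths is no longer
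one-dimensional, and its returns to the origin are too rare. We settle first for a
modest probability of agreement, and then amplify it. Let $Q=\{0,\dots,M-1\}^k$. Let
$U$ and $U'$ be independent uniform points of $Q$, independent of the tapes.

\begin{lemma}\label{lem:collision}
Let $k\in\{3,4\}$, and let $M$ be larger than a suitable constant. There is an
extended rule $R$, without a seed and of mean cost at most $CM^{k/2}$, such that
$$
\PP\big(R(U)=R(U')\big)\ge
\begin{cases} c,&k=3,\\ c/\log M,&k=4.\end{cases}
$$
\end{lemma}

\begin{lemma}\label{lem:amplify}
Let $R$ be an extended rule without a seed, of mean cost at most $q$, where $q\ge1$.
Suppose that $\PP(R(U)=R(U'))\ge p$, where $1/p$ is a power of $2$. For every
$\eps\in(0,1/2)$ there is an extended rule $A$, of mean cost at most $Cq(p\eps)^{-5}$,
such that
$$
\PP\big(A(0)\ne A(v)\big)\le\eps\qquad\text{whenever }|v|\le\frac{\eps pM}{64k}.
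$$
\end{lemma}

Proposition \ref{prop:forest} follows from these lemmas. For $k=3$ take
$M=\lceil CD/\eps\rceil$. For $k=4$ take $M=\lceil C(D/\eps)\log(2D/\eps)\rceil$, and note
that $\log(2D/\eps)\le C\eps^{-1}\log2D$. In both cases a large enough $C$ ensures
$D\le\eps pM/(64k)$, and the mean cost has the form required in (M).

\begin{proof}[Proof of Lemma \ref{lem:collision}]
Put $b=\lceil M^{1/4}\rceil$ if $k=3$, and $b=1$ if $k=4$. Let $1/\lambda=2^s$ be the
largest power of $2$ not exceeding $M^2/(16kb^2)$. In both cases $1/\lambda$ has order
$M^{k/2}$.

Each site carries an infinite stack of independent instructions, each on its own
track. An instruction is \emph{stop} if its first $s$ bits are all $1$. Otherwise it is
a move whose $k$ coordinates are independent $(b,2)$-steps. Reading an instruction
takes at most $2+4k$ queries on average. A walker started at $z$ obeys, on its $j$th
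visit to a site, the $j$th instruction of that site. Let $R(z)$ be the site where it
stops. The walker performs a random walk that is killed with probability $\lambda$
before each step. So the mean cost of $R$ is at most $C/\lambda$.

\smallskip
\noindent\textbf{Reduction to intersections.}
Let $X$ and $X'$ be independent killed walks started at $0$ and $y$, and let
$\mathrm{LE}(X)$ be the chronological loop erasure of $X$. We claim that
\begin{equation}\label{eq:wilson}
\PP\big(R(0)=R(y)\big)\ge\PP\big(X'\text{ visits }\mathrm{LE}(X)\big).
\end{equation}
The top instructions of the stacks define a directed graph. To \emph{pop} a cycle of
this graph is to remove the top instruction at each of its sites. We use Wilson's
cycle popping theorem \cite{w}: on a finite set of sites, if popping terminates for
some order of the cycles, then it terminates for every order, with the same final top
instructions. Almost surely every stack contains a stop, and a stop is never popped.
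So popping does terminate, and the final instructions lead each site to a stop,
which we call its root.

The walker from $z$ follows top instructions and pops each cycle that it closes. It
leaves behind a path of top instructions from $z$ to a stop at $R(z)$, and this path is
never popped later. Hence $R(z)$ is the root of $z$. The theorem also lets us find the
root of $y$ by running the walker from $0$ first, and then following top instructions
from $y$ in the remaining stacks. All the runs just described are almost surely
finite. We may therefore apply the theorem in a finite box containing them, reading
moves out of the box as stops.

After the first run, the remaining instructions off its loop-erased path are fresh.
So the second walker moves as an independent killed walk until it hits that path. If
it does, it follows the path to $R(0)$. This proves \eqref{eq:wilson}.

\smallskip
\noindent\textbf{The second moment.}
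Let $G(z)$ be the expected number of visits of $X$ to $z$. Then $G$ is symmetric and
$\sum_zG(z)=1/\lambda$. Put $B=G*G$. Let $I_y$ be the number of pairs $(m,n)$ such that
both walks are alive at these times and $X_m=X'_n$. Then $\EE I_y=B(y)$. The expected
product of the numbers of visits of $X$ to $z$ and to $w$ is at most
$(G(z)+G(w))G(z-w)$, and similarly for $X'$. Hence
\begin{equation}\label{eq:second}
\sum_y\EE I_y^2\le\sum_{y,z,w}G(z-w)^2\big(G(z)+G(w)\big)\big(G(z-y)+G(w-y)\big)
=\frac{4B(0)}{\lambda^2}.
\end{equation}

To pass to the loop erasure we use the exchange argument of \cite{lps}. Suppose that
$X_m=X'_n$, and let $\gamma$ be the loop erasure of $(X_0,\dots,X_m)$. Let $\alpha$ be the
smallest index of a point of $\gamma$ that $X$ visits at or after time $m$. Let
$\alpha'$ be the smallest index of a point of $\gamma$ that $X'$ visits at or after time
$n$. The points of $\gamma$ with index at most $\alpha$ belong to $\mathrm{LE}(X)$. So if
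$\alpha'\le\alpha$, then $X'$ visits $\mathrm{LE}(X)$. Given the walks up to times $m$ and
$n$, their futures are independent and have the same law. Thus $\alpha'\le\alpha$ has
conditional probability at least $1/2$.

Let $J_y$ count the pairs $(m,n)$ with $X_m=X'_n$ and $\alpha'\le\alpha$. We have shown
that
$$
J_y\le I_y,\qquad \EE J_y\ge B(y)/2,\qquad \PP(R(0)=R(y))\ge\PP(J_y>0).
$$
The function $\lambda^2B$ is the law of the difference between the final displacements
of two independent killed walks. Each coordinate of this difference has mean zero and
variance at most $2b^2/\lambda$. By Chebyshev's inequality and the choice of $\lambda$,
we get $\sum_{|y|\le M/2}B(y)\ge1/(2\lambda^2)$. The Cauchy--Schwarz inequality and
\eqref{eq:second} now give
$$
\sum_{|y|\le M/2}\PP\big(R(0)=R(y)\big)
\ge\frac{\big(\sum_{|y|\le M/2}\EE J_y\big)^2}{\sum_y\EE I_y^2}
\ge\frac1{64\lambda^2B(0)} .
$$
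For $|y|\le M/2$ we have $\PP(U'-U=y)\ge(2M)^{-k}$. Since $\lambda^{-2}\ge cM^k$, it
follows that
$$
\PP\big(R(U)=R(U')\big)\ge c/B(0).
$$

Finally, by Lemma \ref{lem:digits}(i),
$$
B(0)=\sum_{t\ge0}(t+1)(1-\lambda)^t\,\PP(S^{b,2}_t=0)^k
\le C+Cb^{-k}\sum_{t\ge1}t^{1-k/2}(1-\lambda)^t .
$$
For $k=3$ this is at most $C+Cb^{-3}\lambda^{-1/2}\le C$, because
$\lambda^{-1/2}\le M/b\le b^3$. For $k=4$ it is at most
$C+C\log(1/\lambda)\le C\log M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amplify}]
Each observer estimates by sampling which outputs of $R$ are frequent in its box, and
applies min-hash to those. Let $R_1,\dots,R_N$ be copies of $R$ on separate tracks. The
seed consists of independent uniform points $U_1,\dots,U_m$ of $Q$. Put $\theta=p/2$, and
take $m\ge2/p$ to be a power of $2$, so that $\theta m$ is an integer. For $x,z\in\Z^k$
and $j\le N$, define
$$
n_x(j,z)=\#\{l\le m:R_j(x+U_l)=z\},\qquad
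\mu_x(j,z)=\frac{\#\{u\in Q:R_j(x+u)=z\}}{M^k}.
$$
Given the tapes, $n_x(j,z)$ is binomial with parameters $m$ and $\mu_x(j,z)$. The
observer at $x$ computes the counts $n_x$ and forms the set
$$
S_x=\{(j,z,i):1\le i\le n_x(j,z)-\theta m\},
$$
which has at most $Nm$ elements. The triple $(j,z,i)$ gets a priority of $w$ bits, read
at the site $z$ on a new track indexed by $(j,i)$. Let $A(x)$ be the site $z$ of the
triple selected by min-hash, or $x$ if $S_x$ is empty. The mean cost of $A$ is at most
$Nm(q+w)$.

We first bound the sampling error
$$
\Delta_x=\sum_{j,z}\Big|\Big(\frac{n_x(j,z)}m-\theta\Big)_+
-\big(\mu_x(j,z)-\theta\big)_+\Big| .
$$
Fix $j$ and condition on the tapes. A site with $\mu=\mu_x(j,z)\le\theta/2$ contributes at
most $(2/\theta)(n_x(j,z)/m-\mu)^2$, whose mean is at most $2\mu/(\theta m)$. There are at
most $2/\theta$ other sites, and each contributes at most $\sqrt{\mu/m}$ in the mean.
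Since $\sum_z\mu_x(j,z)=1$, the Cauchy--Schwarz inequality gives
$$
\EE\Delta_x\le N\Big(\frac2{\theta m}+\sqrt{\frac2{\theta m}}\Big)\le N\kappa,
\qquad\text{where }\kappa=\frac6{\sqrt{pm}} .
$$
We also have
$\sum_z|\mu_0(j,z)-\mu_v(j,z)|\le|Q\triangle(Q+v)|/M^k\le2k|v|/M$. Therefore
\begin{equation}\label{eq:symdiff}
\EE|S_0\triangle S_v|\le Nm\Big(2\kappa+\frac{2k|v|}M\Big).
\end{equation}

Next we show that $S_0$ is large. The variables $W_j=\sum_z(\mu_0(j,z)-\theta)_+$ are
independent, identically distributed and lie in $[0,1]$. Since
$(\mu-\theta)_+\ge\mu^2-\theta\mu$ for $\mu\in[0,1]$,
$$
\EE W_j\ge\PP\big(R(U)=R(U')\big)-\theta\ge p/2 .
$$
Using $\mathrm{Var}\,W_j\le\EE W_j$, Chebyshev's inequality gives
$\PP(\sum_jW_j<Np/4)\le8/(Np)$. As $|S_0|/m\ge\sum_jW_j-\Delta_0$, we obtain
\begin{equation}\label{eq:large}
\PP\big(|S_0|<Nmp/8\big)\le\frac8{Np}+\frac{8\kappa}p .
\end{equation}

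The priorities are independent of $S_0$ and $S_v$. Combining \eqref{eq:minhash},
\eqref{eq:symdiff} and \eqref{eq:large},
$$
\PP\big(A(0)\ne A(v)\big)\le\frac8{Np}+\frac{24\kappa}p+\frac{16k|v|}{pM}
+4(Nm)^2\,2^{-w}.
$$
The third term is at most $\eps/4$ by the assumption on $v$. So are the other three,
for suitable $N$ of order $(p\eps)^{-1}$, $m$ of order $p^{-3}\eps^{-2}$ and $w$ of order
$\log(1/(p\eps))$. With these choices $Nm(q+w)\le Cq(p\eps)^{-5}$.
\end{proof}

This completes the proof of Proposition \ref{prop:forest}, and with it the proof of
Theorem \ref{thm:main}.

\end{document}
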